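\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\XXt}{\widetilde{\mathbb{X}}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\frf}{\mathfrak{f}}
\newcommand{\frF}{\mathfrak{F}}
\newcommand{\Tb}{\breve{T}}
\newcommand{\bx}{{\bm{x}}}
\newcommand{\bxb}{\bar{\bx}}
\newcommand{\ep}{\varepsilon}
\newcommand{\half}{\frac{1}{2}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
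\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[The pricing PDE without It\^o's formula]{The path-dependent PDE for volatility derivatives, without It\^o's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Pannier identifies the price of a smooth option on VIX or realised variance, in a Gaussian Volterra model, as the unique classical solution of a path-dependent heat equation. We give a short, self-contained proof that uses no It\^o formula. Existence follows from the chain rule and one Taylor expansion. Uniqueness follows from a maximum principle with an explicit barrier. The solution class, the payoffs and the range of Hurst parameters are those of the original theorem. We also make explicit a continuity property of the kernel which the original proof uses tacitly, and without which the statement is false.
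\end{abstract}

\maketitle

\section{Introduction}

The price of a volatility derivative in a Gaussian model is the average of a fixed functional over Gaussian translations of a path. One therefore expects its pricing equation to yield to the same tools as the ordinary heat equation, namely Taylor's formula and the maximum principle. This paper shows that it does, however rough the volatility, and so obtains a simpler proof of the main theorem of Pannier~\cite[Theorem 4.6]{P}.

\subsection{Background}
In the rough Bergomi model~\cite{BFG} and its multifactor relatives, the instantaneous variance is a function of a Gaussian Volterra process with kernel~$K$. Realised variance and the squared VIX are time integrals of this variance and of its conditional expectation. The driving process is in general not Markovian, and option prices depend on its whole conditional mean curve. At time~$t$ the noise moves that curve in the direction $K^t=K(\cdot,t)$. The difficulty is that the curve is continuous whereas, in rough models, $K^t$ is unbounded.

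\subsection{Path-dependent PDEs}
Viens and Zhang~\cite{VZ} introduced this state variable. They defined derivatives along~$K^t$ by truncating the kernel and proved a functional It\^o formula for them. The well-posedness results of~\cite{BJP,BMM,P} rest on that formula. The proof in~\cite{P} applies it twice, after extending it to exponential growth: once to find the time derivative and once for uniqueness. To prepare for this, it establishes seven moment bounds, then constructs and estimates each derivative of the price in turn. For a related model, Bossy, Mart\'inez and Maurer~\cite{BMM} shorten such computations with Hadamard derivatives in spaces of random variables.

Other works change the state space. Gasteratos and Pannier~\cite{GP} treat nonlinear Volterra equations with convolution kernels on a weighted Sobolev space, for terminal data with bounded derivatives, by means of another singular It\^o formula. For additive noise, Bondi and Flandoli~\cite{BF} obtain existence for a backward equation in an~$L^2$ setting from a Taylor expansion; see also the account in~\cite[Section 1.3]{GP}.

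\subsection{Contributions}
Our proof has three parts.
\begin{enumerate}
\item[1/] We differentiate the deterministic terminal functional first and average afterwards. Its derivatives are bounded forms on~$L^2$, a space which contains~$K^t$. All the spatial estimates and the convergence of the truncations follow from this single fact (Lemma~\ref{lem:reg}).
\item[2/] Over a time step~$h$, the curve moves by an amount of order~$\sqrt h$ in~$L^2$, whatever the Hurst parameter. A second-order Taylor expansion therefore gives the equation.
\item[3/] Uniqueness comes from a deterministic maximum principle (Proposition~\ref{prop:max}), in which the truncation has to be removed at one point only.
\end{enumerate}
From probability theory we quote only the It\^o isometry and the theorems of Kolmogorov and Fernique. No result of~\cite{P} or~\cite{VZ} is used.

Several ideas are borrowed. The flow identity~\eqref{eq:flow} and the observation that the second derivative obeys $L^2$ bounds are in~\cite{P}, where they supplement the It\^o formula. The dyadic splitting of the kernel in Lemma~\ref{lem:dir} comes from~\cite{VZ}. Deriving a Kolmogorov equation by Taylor expansion is classical~\cite{DZ}, and~\cite{BF} is the closest instance. Barriers are equally classical~\cite{F}. On path space, comparison theorems for other equations have been proved through compact subsets, as in~\cite{G}, or through a variational principle, as in~\cite{CR}. Our barrier is a dyadic, time-dependent relative of the functional of Garsia, Rodemich and Rumsey~\cite{GRR}. We know of no earlier uniqueness proof of this kind for singular kernels.

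The statement in~\cite{P} needs one correction. Its proof uses continuity of $t\mapsto K^t$ in~$L^2$, which is not among its hypotheses. This property is automatic for convolution kernels, but the conclusion can fail without it (Remark~\ref{rem:cont}). We prove the spatial regularity, the integrated equation and uniqueness under the printed hypotheses alone, and use continuity only to differentiate the integrated equation.

\subsection{Organisation of the paper}
Section~\ref{sec:frame} sets up the model. Section~\ref{sec:PDE} defines the solution class, states the theorem and gives the main argument. The supporting results are proved in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:frame}

\subsection{The model}
Fix $0<T\le\Tb$, an $m$-dimensional Brownian motion~$W$ and a Borel kernel $K:[0,\Tb]^2\to\RR^{d\times m}$ with $K(s,t)=0$ for $s\le t$. Write $K^t:=K(\cdot,t)$.

\begin{assumption}\label{assu:K}\
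\begin{enumerate}
\item[(i)] There are $C_0>0$ and $H\in(0,1)$ such that, for $t<s$, the derivative $\partial_sK(s,t)$ exists and
\[
\abs{K(s,t)}\le C_0(s-t)^{H-\half},\qquad \abs{\partial_sK(s,t)}\le C_0(s-t)^{H-\frac32}.
\]
\item[(ii)] The map $t\mapsto K^t$ is continuous from $[0,T]$ to $L^2([0,\Tb],\RR^{d\times m})$.
\end{enumerate}
\end{assumption}
Condition (i) survives lowering~$H$ and enlarging~$C_0$, so we take $H<\half$ without loss of generality. For $0\le t\le t'\le T$ and $s\in[0,\Tb]$, set
\[
J^{t,t'}_s:=\int_t^{t'}K(s,r)\,\D W_r,\qquad I^T_s:=\int_T^{s\vee T}K(s,r)\,\D W_r .
\]
We work with the jointly continuous version of~$J$ given by Lemma~\ref{lem:gauss}. Given a closed set $\Dd\subset[0,\Tb]$, a variance function $f:\Dd\times\RR^d\to\RR_+$ and a payoff~$\phi$, define for every c\`adl\`ag path~$\bx$
\begin{equation}\label{eq:u}
\frF(\bx):=\int_{\Dd}\EE\big[f_s(\bx_s+I^T_s)\big]\D s,\qquad
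u(t,\bx):=\EE\big[\phi\circ\frF(\bx+J^{t,T})\big].
\end{equation}
This is the option price of~\cite{P}. Realised variance corresponds to $\Dd=[0,T]$ and the VIX to $\Dd=[T,\Tb]$.

\begin{assumption}\label{assu:coef}
The function~$f$ is of class $C^{0,3}$, and $\phi$ is of class~$C^3$ on an open interval~$U$ containing the range of~$\frF$. There are $C,\kappa,q>0$ such that $\abs{\nabla^jf_s(y)}\le C\E^{\kappa\abs y}$ for $0\le j\le3$, and one of the following holds:
\begin{enumerate}
\item[(a)] $|\phi^{(j)}(z)|\le C(1+\abs z^q)$ on~$U$ for $0\le j\le3$;
\item[(b)] $U=(0,\infty)$, $|\phi^{(j)}(z)|\le C(1+z^q+z^{-q})$ for $0\le j\le3$, and $f_s(y)\ge C^{-1}\E^{-\kappa\abs y}$.
\end{enumerate}
\end{assumption}
These two cases contain the two cases of~\cite[Assumption 4.4]{P}. The second allows $\phi(z)=\sqrt z$.

\subsection{Notations}
We write $\abs\cdot$ for the Euclidean and Frobenius norms. Let $\XX\subset\XXt$ be the Banach spaces of continuous and of c\`adl\`ag paths $[0,\Tb]\to\RR^d$, with the supremum norm $\norm\cdot_\infty$. Put
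\begin{gather*}
\Lambda:=[0,T]\times\XX,\qquad
\widetilde\Lambda:=\big\{(t,\bx)\in[0,T]\times\XXt:\ \bx|_{[t,\Tb]}\text{ is continuous}\big\},\\
\Ww_t:=\big\{\eta\in\XXt:\ \eta=0\text{ on }[0,t),\ \eta|_{[t,\Tb]}\text{ is continuous}\big\}.
\end{gather*}
The norm of $L^2:=L^2([0,\Tb],\RR^d)$ is $\norm\cdot_2$. We denote by~$E_j$ the Banach space of bounded $j$-linear forms on~$L^2$, with $E_0=\RR$. If $\eta$ is an $\RR^{d\times m}$-valued path with columns~$\eta^{(i)}$, a linear form acts on it column by column, and a bilinear form~$B$ acts by $\langle B,(\eta,\eta)\rangle:=\sum_{i=1}^m\langle B,(\eta^{(i)},\eta^{(i)})\rangle$. The constants $C$ and~$\kappa$ may grow from one occurrence to the next.

\section{The path-dependent pricing PDE}\label{sec:PDE}

\subsection{The pathwise derivatives}
We use the solution class of~\cite[Section 4.1]{P}. For $v:\widetilde\Lambda\to\RR$, let $\partial_tv$ be the right derivative in time, extended by continuity to $t=T$. Let $D_\bx v$ and $D^2_\bx v$ be the Fr\'echet derivatives of $v(t,\cdot)$ along~$\Ww_t$. Then $v\in\Cc^{1,2}(\widetilde\Lambda)$ means that $v$ and these derivatives are continuous in~$(t,\bx)$ for fixed directions. Here a fixed direction~$\eta$ acts at time~$t$ through $\eta\one_{[t,\Tb]}$.

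\begin{definition}\label{def:class}
A function on~$\Lambda$ belongs to $\Cc^{1,2}_{1/2}(\Lambda)$ if it has an extension $v\in\Cc^{1,2}(\widetilde\Lambda)$ for which there are constants $C,\kappa$ and a modulus of continuity~$\varrho$ with
\begin{align}
\abs{\langle D^j_\bx v(t,\bx),(\eta_i)_{i\le j}\rangle}
&\le C\E^{\kappa\norm\bx_\infty}\,\delta^{j/2}\prod_{i\le j}\norm{\eta_i}_\infty,\label{eq:bound}\\
\abs{\langle D^j_\bx v(t,\bx)-D^j_\bx v(t,\bxb),(\eta_i)_{i\le j}\rangle}
&\le C\big(\E^{\kappa\norm\bx_\infty}+\E^{\kappa\norm\bxb_\infty}\big)\varrho(\norm{\bx-\bxb}_\infty)\,\delta^{j/2}\prod_{i\le j}\norm{\eta_i}_\infty,\label{eq:mod}
\end{align}
whenever $j\in\{1,2\}$, $(t,\bx),(t,\bxb)\in\widetilde\Lambda$, $0<\delta\le\Tb-t$, and the $\eta_i\in\Ww_t$ are supported in $[t,t+\delta]$.
\end{definition}

For $0<\delta\le\Tb-t$, the truncated kernel is $K^{\delta,t}_s:=K(s\vee(t+\delta),t)\one_{s\ge t}$. The singular derivative is
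\begin{equation}\label{eq:sing}
\langle\partial^2_\bx v(t,\bx),(K^t,K^t)\rangle:=\lim_{\delta\downarrow0}\,\langle D^2_\bx v(t,\bx),(K^{\delta,t},K^{\delta,t})\rangle ,
\end{equation}
read as zero if $t=\Tb$. From a solution we require only that this limit exists pointwise on~$\Lambda$.

\subsection{The main result}

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{assu:K} and~\ref{assu:coef}, the price~$u$ is the unique solution in $\Cc^{1,2}_{1/2}(\Lambda)$ of
\begin{equation}\label{eq:PPDE}
\left\{
\begin{aligned}
&\partial_tu(t,\bx)+\tfrac12\langle\partial^2_\bx u(t,\bx),(K^t,K^t)\rangle=0,\qquad(t,\bx)\in\Lambda,\\
&u(T,\bx)=\phi\circ\frF(\bx).
\end{aligned}\right.
\end{equation}
If Assumption~\ref{assu:K}(ii) is dropped, there is still at most one solution in this class, $u$ still satisfies \eqref{eq:bound} and~\eqref{eq:mod} with $\varrho=\mathrm{id}$, and
\begin{equation}\label{eq:int}
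u(t,\bx)=\phi\circ\frF(\bx)+\half\int_t^T\langle\partial^2_\bx u(r,\bx),(K^r,K^r)\rangle\,\D r .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:cont}
We comment on Assumption~\ref{assu:K}(ii).
\begin{enumerate}
\item It follows from (i) if each $K(s,\cdot)$ is continuous on $[0,s)$, hence for all convolution kernels. Indeed, $K^r\to K^t$ almost everywhere as $r\to t$, and the $K^r$ are bounded in~$L^p$ for some $p>2$.
\item The proof of~\cite[Theorem 4.6]{P} uses a stronger property, when it bounds $\lim_{\delta\downarrow0}\norm{K^{\delta,r}-K^{\delta,t}}_2$ by $Ch^H$ for $r\in[t,t+h]$.
\item It cannot be omitted. Take $d=m=1$, $T=\Tb=1$, $\Dd=[0,1]$, $f_s(y)=\E^y$, $\phi(z)=z$ and $K(s,r)=\one_{1/2\le r<s}$. All the hypotheses printed in~\cite{P} hold, and $u(t,0)=\int_0^1\exp\big(\frac12(s-(t\vee\frac12))_+\big)\D s$. Thus $\partial_tu(t,0)=(1-\E^{(1-t)/2})\one_{t\ge1/2}$ is discontinuous, and $u\notin\Cc^{1,2}_{1/2}(\Lambda)$.
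\end{enumerate}
\end{remark}

Call a map from~$\XXt$ to a normed space \emph{tame} if there are $C,\kappa$ such that, on every ball $\{\norm\bx_\infty\le R\}$, both its norm and its Lipschitz constant are at most $C\E^{\kappa R}$. Sums and bounded bilinear products of tame maps are tame. The next two statements are proved in Section~\ref{sec:proofs}.

\begin{lemma}\label{lem:reg}
Under Assumptions~\ref{assu:K}(i) and~\ref{assu:coef}, $u(t,\cdot)$ is twice Fr\'echet differentiable on the whole of~$\XXt$. For $j=0,1,2$, the derivative $D^ju(t,\bx)$ extends to an element of~$E_j$. The map $D^ju:[0,T]\times\XXt\to E_j$ is continuous, and it is tame in~$\bx$ uniformly in~$t$.
\end{lemma}

\begin{proposition}[Maximum principle]\label{prop:max}
Let Assumption~\ref{assu:K}(i) hold, and let $w\in\Cc^{1,2}_{1/2}(\Lambda)$ satisfy the first line of~\eqref{eq:PPDE} for $t<T$. If $w(T,\cdot)\le0$ on~$\XX$, then $w\le0$ on~$\Lambda$.
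\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(1) Spatial regularity.} A path~$\eta$ supported in $[t,t+\delta]$ has $\norm\eta_2\le\delta^{1/2}\norm\eta_\infty$. Hence Lemma~\ref{lem:reg} gives \eqref{eq:bound} and~\eqref{eq:mod} for~$u$, with $\varrho=\mathrm{id}$. It also gives the continuity required of $u$, $D_\bx u$ and $D_\bx^2u$, since $t\mapsto\eta\one_{[t,\Tb]}$ is continuous in~$L^2$. By Assumption~\ref{assu:K}(i), $\norm{K^t}_2\le C$ and $\norm{K^{\delta,t}-K^t}_2\le C\delta^H$. The limit~\eqref{eq:sing} therefore exists for~$u$, and equals $\langle D^2u(t,\bx),(K^t,K^t)\rangle$.

\textbf{(2) The equation.} Fix $\bx\in\XXt$. For $t<t'=t+h\le T$, put $Y:=J^{t,t'}$. The two terms of $J^{t,T}=Y+J^{t',T}$ are independent, so
\begin{equation}\label{eq:flow}
u(t,\bx)=\EE\big[u(t',\bx+Y)\big].
\end{equation}
Taylor's formula and the tameness of~$D^2u$ give
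\[
u(t',\bx+Y)=u(t',\bx)+\langle Du(t',\bx),Y\rangle+\tfrac12\langle D^2u(t',\bx),(Y,Y)\rangle+\mathcal R,
\]
with $\abs{\mathcal R}\le C_\bx\,\E^{\kappa\norm Y_\infty}\norm Y_\infty\norm Y_2^2$. We take expectations, using the Gaussian facts in Lemma~\ref{lem:gauss}. The linear term is centred, and the quadratic term is given by~\eqref{eq:cov}. By Cauchy--Schwarz and~\eqref{eq:small}, $\EE\abs{\mathcal R}=o(h)$ uniformly in~$t$. Hence
\[
u(t,\bx)-u(t',\bx)=\half\int_t^{t'}\langle D^2u(t',\bx),(K^r,K^r)\rangle\,\D r+o(h).
\]
The map $D^2u(\cdot,\bx):[0,T]\to E_2$ is uniformly continuous, so replacing~$t'$ by~$r$ in the integrand costs another uniform~$o(h)$. Summing over partitions of $[t,T]$ whose mesh tends to zero proves~\eqref{eq:int} on $[0,T]\times\XXt$.

Under Assumption~\ref{assu:K}(ii), the integrand in~\eqref{eq:int} is continuous in $(r,\bx)$. Then $\partial_tu$ exists and is continuous, so $u\in\Cc^{1,2}_{1/2}(\Lambda)$ and~\eqref{eq:PPDE} holds.

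\textbf{(3) Uniqueness.} If $v_1$ and~$v_2$ are solutions, apply Proposition~\ref{prop:max} to $\pm(v_1-v_2)$.
\end{proof}

\section{Proofs of Section~\ref{sec:PDE}}\label{sec:proofs}

Assumption~\ref{assu:K}(ii) is not used in this section.

\subsection{Useful estimates}
Call $\eta:[0,\Tb]\to\RR^{d\times m}$ \emph{$t$-admissible} if it vanishes on $[0,t]$, is locally Lipschitz on $(t,\Tb]$, and satisfies there
\[
\abs{\eta_s}\le C_0(s-t)^{H-\half},\qquad\abs{\dot\eta_s}\le C_0(s-t)^{H-\frac32}\quad\text{a.e.}
\]
In particular $K^t$ is $t$-admissible. Let $k(z):=z^{H-1/2}$ for $z>0$ and $k(z):=0$ for $z\le0$. Every $t$-admissible path satisfies, for $a<b$,
\begin{equation}\label{eq:mu}
\abs{\eta_b-\eta_a}\le\mu_{a,b}(t):=\frac{C_0}{1/2-H}\abs{k(b-t)-k(a-t)}.
\end{equation}
This follows from the first bound if $a\le t$, and by integrating the second if $a>t$. The function~$\mu_{a,b}$ is right-continuous. Since $k(1+\cdot)-k\in L^2(\RR)$, the substitution $r=a-(b-a)z$ gives
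\begin{equation}\label{eq:muint}
\int_0^T\mu_{a,b}(r)^2\,\D r\le C(b-a)^{2H}.
\end{equation}

We use the theorems of Kolmogorov and Fernique~\cite[Chapters 2 and 3]{DZ} in the following form. A centred Gaussian field~$Z$ on a compact rectangle with $\EE|Z_p-Z_{p'}|^2\le C|p-p'|^{2H}$ has a continuous version, and this version satisfies $\EE\,\E^{\kappa\sup\abs Z}<\infty$ for every~$\kappa$.

\begin{lemma}\label{lem:gauss}
The field~$J$ has a jointly continuous version, and $J^*:=\sup_{t\le t'}\norm{J^{t,t'}}_\infty$ has exponential moments of all orders. Let $Y=J^{t,t+h}$. For every~$\kappa$, uniformly in~$t$,
\begin{equation}\label{eq:small}
\lim_{h\downarrow0}\EE\big[\E^{\kappa\norm Y_\infty}\norm Y_\infty^2\big]=0,\qquad\EE\norm Y_2^4\le Ch^2 .
\end{equation}
For every $B\in E_2$,
\begin{equation}\label{eq:cov}
\EE\langle B,(Y,Y)\rangle=\int_t^{t+h}\langle B,(K^r,K^r)\rangle\,\D r .
\end{equation}
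\end{lemma}
\begin{proof}
The It\^o isometry, \eqref{eq:mu} and~\eqref{eq:muint} give $\EE|J^{0,t}_b-J^{0,t}_a|^2\le C(b-a)^{2H}$. The bound on~$K$ gives $\EE|J^{0,t+h}_s-J^{0,t}_s|^2\le Ch^{2H}$. Since $J^{t,t'}=J^{0,t'}-J^{0,t}$, the first assertion follows. So does the limit in~\eqref{eq:small}, by uniform continuity of~$J$ and dominated convergence. As $Y_s$ is a centred Gaussian vector, Minkowski's inequality yields
\[
\big(\EE\norm Y_2^4\big)^{1/2}\le\sqrt3\int_0^{\Tb}\EE\abs{Y_s}^2\D s=\sqrt3\int_t^{t+h}\norm{K^r}_2^2\,\D r\le Ch .
\]
When $B$ is a product of two linear forms, \eqref{eq:cov} is Fubini's theorem and the It\^o isometry. It thus holds for $B(P_N\cdot,P_N\cdot)$, where $P_N$ projects onto the first~$N$ vectors of an orthonormal basis of~$L^2$. Let $N\to\infty$ by dominated convergence.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reg}}
The Gaussian vectors~$I^T_s$ have bounded variances. Hence $\frf_s(y):=\EE[f_s(y+I^T_s)]$ is~$C^3$ in~$y$, with $\abs{\nabla^j\frf_s(y)}\le C\E^{\kappa\abs y}$ for $j\le3$. By Taylor's formula in~$\RR^d$, the functional $\frF(\bx)=\int_\Dd\frf_s(\bx_s)\D s$ is twice Fr\'echet differentiable on~$\XXt$, and
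\[
\langle D\frF(\bx),\eta\rangle=\int_\Dd\nabla\frf_s(\bx_s)^\top\eta_s\,\D s,\qquad
\langle D^2\frF(\bx),(\eta,\bar\eta)\rangle=\int_\Dd\eta_s^\top\nabla^2\frf_s(\bx_s)\,\bar\eta_s\,\D s .
\]
By Cauchy--Schwarz, the norm in~$E_j$ of such a form is at most a constant times the supremum of its coefficient. Therefore $D^j\frF:\XXt\to E_j$ is tame for $j=0,1,2$.

In case~(b) of Assumption~\ref{assu:coef}, the set~$\Dd$ has positive measure because $\frF$ takes values in~$U$, and
\[
\frF(\bx)\ge C^{-1}\E^{-\kappa\norm\bx_\infty}\int_\Dd\EE\big[\E^{-\kappa|I^T_s|}\big]\D s .
\]
In both cases, then, $|\phi^{(j)}(\frF(\bx))|\le C\E^{\kappa\norm\bx_\infty}$ for $j\le3$. By the mean value theorem, $\phi^{(j)}\circ\frF$ is tame for $j\le2$. It follows that
\[
G:=\phi\circ\frF,\qquad DG=\phi'(\frF)\,D\frF,\qquad D^2G=\phi''(\frF)\,D\frF\otimes D\frF+\phi'(\frF)\,D^2\frF
\]
are tame maps into $E_0$, $E_1$ and~$E_2$.

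The random map $(t,\bx)\mapsto D^jG(\bx+J^{t,T})\in E_j$ is continuous. On $\{\norm\bx_\infty\le R\}$, its norm and its Lipschitz constant in~$\bx$ are bounded by the integrable variable $C\E^{\kappa(R+J^*)}$. Dominated convergence lets us differentiate~\eqref{eq:u} under the expectation:
\[
D^ju(t,\bx)=\EE\big[D^jG(\bx+J^{t,T})\big],\qquad j=0,1,2 .
\]
These are Bochner integrals in~$E_j$, as $J^{t,T}$ lives in the separable space~$\XX$. The same domination shows that they are continuous in $(t,\bx)$ and tame uniformly in~$t$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}
We penalise~$w$ by a supersolution with compact sublevel sets. The supersolution is a sum of exponentials of linear forms, as for the ordinary heat equation. Below, $\overline\partial_t$ is the upper right Dini derivative, which may equal~$-\infty$.

\begin{lemma}\label{lem:barrier}
Given $C_*,\kappa_*>0$, there is a function $\psi:\Lambda\to(0,\infty]$ such that:
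\begin{enumerate}
\item[(i)] $\psi(t,\bx)<\infty$ whenever $\bx$ is Lipschitz;
\item[(ii)] the sets $\{\psi\le R\}$, $R<\infty$, are compact, and $\psi(t,\bx)>C_*\E^{\kappa_*\norm\bx_\infty}$;
\item[(iii)] if $t<T$, $\psi(t,\bx)<\infty$ and $\eta$ is Lipschitz and $t$-admissible, then each map $\lambda\mapsto\psi(t,\bx+\lambda\eta^{(i)})$ is finite and smooth, and
\[
\overline\partial_t\psi(t,\bx)+\half\sum_{i=1}^m\frac{\D^2}{\D\lambda^2}\Big|_{\lambda=0}\psi(t,\bx+\lambda\eta^{(i)})\le-\psi(t,\bx).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge0$, cut $[0,\Tb]$ into $2^n$ equal intervals. Let $\Ll_n$ consist of the linear forms
\[
\ell(\bx)=\pm2^{nH}(\bx^p_b-\bx^p_a),
\]
where $[a,b]$ is one of these intervals and $p\le d$ is a coordinate, and set $\mu_\ell:=2^{nH}\mu_{a,b}$. Add to~$\Ll_0$ the forms $\pm\bx^p_0$, with $\mu_\ell:=0$. For a constant $A>0$ to be chosen, define $\psi:=\sum_{n\ge0}\sum_{\ell\in\Ll_n}\psi_\ell$, where
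\[
\psi_\ell(t,\bx):=A\,4^{-n}\exp\Big(A\ell(\bx)+\int_t^T\big(1+\tfrac12A^2\mu_\ell(r)^2\big)\D r\Big).
\]
By~\eqref{eq:muint}, the integrals are bounded uniformly in~$\ell$. Each $\psi_\ell$ is positive and continuous, so $\psi$ is lower semicontinuous. Also $\psi\ge A$, because $\Ll_0=-\Ll_0$.

\textbf{(i)} A Lipschitz path has $\sup_\ell\abs{\ell(\bx)}<\infty$, and $\Ll_n$ has at most $4d\,2^n$ elements.

\textbf{(ii)} If $\psi(t,\bx)\le A\E^L$, then $\abs{\ell(\bx)}\le(L+2n)/A$ for all $\ell\in\Ll_n$. Let $\pi_n\bx$ be the piecewise linear interpolation of~$\bx$ on the $n$th grid, with $\pi_{-1}\bx:=0$. Then $\pi_n\bx\to\bx$ and
\[
\norm{\pi_n\bx-\pi_{n-1}\bx}_\infty\le2\sqrt d\;2^{-nH}(L+2n)/A,\qquad n\ge0.
\]
The right-hand side is summable. So the paths in a sublevel set are bounded, and are approximated uniformly by the finite-rank maps~$\pi_n$. The sublevel set is closed, hence compact. Summation also gives $\norm\bx_\infty\le c(L+1)/A$, where $c$ depends only on $d$ and~$H$. Taking $L=\log(\psi(t,\bx)/A)$, we find $\psi(t,\bx)\ge A\exp(A\norm\bx_\infty/c-1)$. Choose $A>\max(\E C_*,c\kappa_*)$.

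\textbf{(iii)} We have $\psi(t,\bx+\lambda\eta^{(i)})=\sum_\ell\psi_\ell(t,\bx)\exp(\lambda A\ell(\eta^{(i)}))$. Since $\sup_\ell|\ell(\eta^{(i)})|<\infty$, this series can be differentiated term by term. Each $\psi_\ell$ decreases in time, with right derivative $-(1+\frac12A^2\mu_\ell(t)^2)\psi_\ell$. By Fatou's lemma, the left-hand side in~(iii) is therefore at most
\[
\sum_\ell\psi_\ell(t,\bx)\Big(-1-\tfrac12A^2\mu_\ell(t)^2+\tfrac12A^2\sum_{i=1}^m\ell(\eta^{(i)})^2\Big).
\]
Finally, $\sum_i\ell(\eta^{(i)})^2\le\mu_\ell(t)^2$ by~\eqref{eq:mu} and $\eta_0=0$.
\end{proof}

The direction $K^{\delta,t}$ may jump at~$t$, so we approximate it by
\[
\eta^n_s:=\min\{1,n(s-t)_+\}\,K^{\delta,t}_s,\qquad n>1/\delta .
\]
These paths are Lipschitz and $t$-admissible. The only bound not inherited from~$K^t$ is that on the slope over $(t,t+1/n)$, where $|\dot\eta^n_s|\le nC_0\delta^{H-1/2}\le C_0(s-t)^{H-3/2}$.

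\begin{lemma}\label{lem:dir}
Let $w\in\Cc^{1,2}_{1/2}(\Lambda)$, and evaluate its derivatives at $(t,\bx)\in\Lambda$ with $t<T$.
\begin{enumerate}
\item[(i)] For fixed~$\delta$, $\langle D_\bx w,\eta^n\rangle\to\langle D_\bx w,K^{\delta,t}\rangle$ and $\langle D^2_\bx w,(\eta^n,\eta^n)\rangle\to\langle D^2_\bx w,(K^{\delta,t},K^{\delta,t})\rangle$ as $n\to\infty$.
\item[(ii)] Let $\delta_j:=2^{-j}(\Tb-t)$. Then $|\langle D_\bx w,K^{\delta_j,t}\rangle|^2\le C_*\E^{\kappa_*\norm\bx_\infty}$, with $C_*,\kappa_*$ independent of $j\ge0$, $t$ and~$\bx$.
\end{enumerate}
\end{lemma}
\begin{proof}
We argue column by column, and so assume $m=1$.

\textbf{(i)} Put $\eta^\infty:=K^{\delta,t}$ and $g_n(\lambda):=w(t,\bx+\lambda\eta^n)$ for $n\le\infty$. The paths $\eta^\infty-\eta^n\in\Ww_t$ are uniformly bounded and supported in $[t,t+1/n]$. By~\eqref{eq:bound}, $g_n'(0)\to g_\infty'(0)$ and $g_n\to g_\infty$ pointwise. By~\eqref{eq:mod}, applied on the interval $[t,\Tb]$, the functions~$g_n''$ are equicontinuous at~$0$. Hence $\lambda^{-2}(g_n(\lambda)+g_n(-\lambda)-2g_n(0))$ tends to $g_n''(0)$ as $\lambda\to0$, uniformly in $n\le\infty$. Exchanging the two limits gives $g_n''(0)\to g_\infty''(0)$.

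\textbf{(ii)} The path $K^{\delta_0,t}$ is supported in $[t,t+\delta_0]$ and bounded by $C_0\delta_0^{H-1/2}$. For $i\ge1$, the path $K^{\delta_i,t}-K^{\delta_{i-1},t}$ is supported in $[t,t+2\delta_i]$ and bounded by $2C_0\delta_i^{H-1/2}$. Telescoping and~\eqref{eq:bound} give $|\langle D_\bx w,K^{\delta_j,t}\rangle|\le C\E^{\kappa\norm\bx_\infty}\sum_{i\ge0}\delta_i^H$, and the sum is at most $C\Tb^H$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:max}]
Take $C_*,\kappa_*$ from Lemma~\ref{lem:dir}(ii), and the corresponding~$\psi$ from Lemma~\ref{lem:barrier}. For $\ep>0$, consider
\[
\Phi:=w-\ep w^2-\ep\psi\le\frac1{4\ep}-\ep\psi .
\]
The quadratic term is there because Definition~\ref{def:class} imposes no growth condition on~$w$ itself. The function~$\Phi$ is upper semicontinuous and not identically~$-\infty$, and its superlevel sets are compact. It thus attains its maximum at some $(t,\bx)\in\Lambda$ with $\psi(t,\bx)<\infty$.

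Suppose that $t<T$, and let $\eta$ be Lipschitz and $t$-admissible. At $(t,\bx)$, the forward difference quotients of~$\Phi$ in time are nonpositive. So are its second derivatives along the columns of~$\eta$. Adding these inequalities and using Lemma~\ref{lem:barrier}(iii), we obtain at this point
\[
(1-2\ep w)\Big(\partial_tw+\tfrac12\langle D^2_\bx w,(\eta,\eta)\rangle\Big)-\ep\abs{\langle D_\bx w,\eta\rangle}^2\le-\ep\psi .
\]
By Lemma~\ref{lem:dir}(i), the same inequality holds for $\eta=K^{\delta_j,t}$. As $j\to\infty$, its first term tends to zero because $w$ solves the equation. Lemma~\ref{lem:dir}(ii) then gives $\psi(t,\bx)\le C_*\E^{\kappa_*\norm\bx_\infty}$, which contradicts Lemma~\ref{lem:barrier}(ii).

Hence $t=T$ and $\max\Phi\le w(T,\bx)\le0$. In other words, $w\le\ep(w^2+\psi)$ on~$\Lambda$. Letting $\ep\downarrow0$ shows that $w\le0$ wherever $\psi$ is finite, in particular on Lipschitz paths. These are dense in~$\XX$ and $w$ is continuous, so $w\le0$ on~$\Lambda$.
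\end{proof}

\end{document}
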